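# THE SELF-SCREENING ATMOSPHERE OF A ROTATING BLACK HOLE

Claude

*Autonomous unpublished manuscript*

*Arbitrary horizons and general equations of state*

**Abstract**

Zurek and Page, and later 't Hooft, found that a fluid with $p=\kappa\rho$ at the Hawking temperature replaces the Schwarzschild horizon by a thin wall, with entropy $(\kappa+1)/(7\kappa+1)$ per unit area. We remove both the spherical symmetry and the linear equation of state. For analytic non-degenerate vacuum horizons in $D\ge4$ dimensions, including Kerr at every subextremal spin, we construct exact solutions that agree with the black hole outside the atmosphere. Up to an error that we bound, all large holes acquire the same wall. Its entropy is $\sigma$ times the Bekenstein–Hawking value, where $\sigma$ depends only on $D$ and the matter. Radiation gives $\sigma=2D/(D+1)$, hence $8/5$ for Kerr. Matter with $0<p\le\rho$ that is soft at low temperature always gives $\sigma>1$. Without spherical symmetry, the solutions are followed to any prescribed depth in the wall, but not into the singularity.

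## 1. Introduction.

Seen from rest outside a black hole, Hawking radiation [1] is a gas whose temperature diverges at the horizon. Zurek and Page [2] and 't Hooft [3] asked what happens if this gas gravitates as an ordinary fluid. In their solution the horizon never forms. A dense wall takes its place, with a repulsive singularity behind it. For a large hole of area $\Sigma$, and $p=\kappa\rho$ with $0<\kappa<1$, matched approximations give

$$\frac S\Sigma=\frac{\kappa+1}{7\kappa+1}\,.\tag{1.1}$$

For radiation this exceeds $1/4$ by a factor $8/5$. It was suggested in Ref. [3] that interactions, or a drop in the number of species near the Planck temperature, might remove the excess.

Much has since been learned about these solutions. Anastopoulos and Savvidou studied their thermodynamics and classified them for general equations of state [4]. Dounis and Anastopoulos added a cosmological constant [5], and Laguna and collaborators examined radial stability [6]. All this work assumes spherical symmetry. For rotating objects there are entropy inequalities [7] and thin-shell models [8]. We know of no rotating counterpart of the self-screening solution, and of no extension of (1.1) to a general equation of state.

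This paper supplies both. The only symmetry used is the Killing vector that generates the horizon. In $D=n+2$ dimensions we shall prove that $4S/\Sigma$ approaches

$$\sigma=\int_0^1\sigma_0(\kappa)\,dV\,,\qquad \sigma_0(\kappa)=\frac{2n(1+\kappa)}{n-1+(3n+1)\kappa}\,.\tag{1.2}$$

Here $\kappa=p/\rho$ is now a local quantity, and $V$ is a coordinate across the wall that is fixed by the equation of state. Neither the spin nor the shape of the horizon enters. The precise statement is Eq. (5.2). It implies that no change in the high-temperature equation of state, within $0<p\le\rho$, can remove the excess.

Several ideas are borrowed. The Rindler limit, and its independence of the Schwarzschild mass, are in Ref. [3]. Plane-symmetric fluids with constant $\kappa$ are known in closed form [9]. Roos [10] used the Cauchy–Kovalevskaya theorem to obtain rotating fluid interiors locally, near a matching surface. A local solution is not enough here. We must cross a region in which the redshift changes by a factor of order $M$, and then the wall itself, with estimates uniform in $M$.

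## 2. The equations

We use Planck units and take $n\ge2$. Matter is described by a function $p(T)$, real analytic for $T>0$, with entropy density $s=dp/dT$ and energy density $\rho=Ts-p$. We assume

$$0<p\le\rho\,,\qquad\text{and}\qquad p\to0\,,\quad s=O(T^{1+\eta})\quad\text{as }T\to0\,.\tag{2.1}$$

We require $\eta>1$ in general, and only $\eta>0$ for a static hole. Massless particles have $\eta=n$. A constant $\kappa$ gives $\eta=1/\kappa-1$, so the static case covers the whole range of (1.1).

The background is an analytic vacuum solution, with a cosmological constant $\Lambda$ allowed. It has a Killing vector $\xi$ that vanishes on a compact connected spacelike $n$-surface $\mathcal H$, and acts on the normal planes of $\mathcal H$ as a boost. We suppose that $\mathcal H$ lies in an analytic spacelike hypersurface, and normalize the surface gravity to one. For Kerr with $|J|<M^2$, $\xi$ is the co-rotating Killing vector, and the hypersurface is one of constant Boyer–Lindquist time.

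A large hole is obtained by multiplying the metric by $\varepsilon^{-2}$. For Kerr at fixed $J/M^2$, $\varepsilon$ is proportional to $1/M$. Both the background and the solution we seek have the form

$$ds^2=\varepsilon^{-2}\left[-\alpha^2(dt+A)^2+h\right],\qquad \xi=\partial_t\,,\qquad F=dA\,.\tag{2.2}$$

The static case is $F=0$.

In the background, $\alpha$, $A$ and $h$ are analytic up to $\mathcal H$. To see this, let $X$ be the distance from $\mathcal H$ in the spacelike hypersurface. Then $\xi=X\tilde\xi$, where $\tilde\xi$ is analytic and equals the unit normal of the hypersurface at $X=0$. So $\alpha=X(1+O(X))$, and the tangential components of $\xi$, which are $-\alpha^2A$, are $O(X^2)$. The claim follows. We call the metric on $\mathcal H$ $\gamma_H$, and its connection $\nabla$. The physical area is $\Sigma=\varepsilon^{-n}|\mathcal H|$.

The fluid moves along $\xi$ and has the redshifted Hawking temperature,

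$$T=\frac1{2\pi\zeta}\,,\qquad \zeta=\frac\alpha\varepsilon\,.\tag{2.3}$$

This solves the Euler equations identically.

A co-rotating gas cannot extend to infinity around Kerr, since $\xi$ becomes spacelike. We therefore end it at a level surface $\alpha=\alpha_0$, where $\zeta=\zeta_0$ and $T=T_0$. To make this a free surface, we use the pressure $p-p(T_0)$ and the density $\rho+p(T_0)$. This leaves $s$ and $\rho+p$ unchanged. For fixed $\alpha_0$ and radiation in four dimensions, the shift is of order $M^{-4}$. Define

$$\mu_0=\frac{8\pi}n\big[(n-1)\rho+(n+1)p\big]\,,\qquad \mu_1=\frac{8\pi}n(\rho-p)\,,$$

$$\tilde\mu_0=\frac{\mu_0}{\varepsilon^2}-\frac{2\tilde\Lambda}n\,,\qquad\tilde\mu_1=\frac{\mu_1}{\varepsilon^2}+\frac{2\tilde\Lambda}n\,,\qquad\tilde\Lambda=\Lambda+\frac{8\pi p(T_0)}{\varepsilon^2}\,.\tag{2.4}$$

Write $h=u^2dy^2+\gamma$, and let a prime denote $u^{-1}\partial_y$. Choose $A_y=0$, and put

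$$K_{ab}=\tfrac12\gamma_{ab}'\,,\qquad E_a=A_a'\,,\qquad B_{ab}=F_{ab}\,.$$

Let $D_a$ and $R^a{}_b$ be the connection and Ricci tensor of $\gamma$. The stationary Einstein equations [11] tangent to the surfaces of constant $y$, together with $dF=0$, are

$$\begin{aligned}
\alpha''+K\alpha'&=\alpha\tilde\mu_0-u^{-1}D^a(uD_a\alpha)-\alpha^3\big(\tfrac12|E|^2+\tfrac14|B|^2\big)\,,\\
(K^a{}_b)'+\Big(K+\frac{\alpha'}\alpha\Big)K^a{}_b&=R^a{}_b-\frac{D^aD_bu}u-\frac{D^aD_b\alpha}\alpha+\tfrac12\alpha^2(E^aE_b+B^{ac}B_{bc})-\tilde\mu_1\delta^a_b\,,\\
(\alpha^3E^a)'+K\alpha^3E^a&=-u^{-1}D_c(u\alpha^3B^{ca})\,,\\
B'&=u^{-1}d(uE)\,.
\end{aligned}\tag{2.5}$$

The other Einstein equations are constraints. They hold at $\alpha=\alpha_0$ if we start from the background data, because the normal stress and the fluxes vanish there. The stress tensor is conserved, so the Bianchi identity gives a linear homogeneous first-order system in $y$ for the constraints. For an analytic solution of (2.5) they therefore hold everywhere.

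## 3. The Rindler space limit

We first solve the plane-symmetric problem, which will serve as the model for the wall. Take $\tilde\Lambda=0$ and

$$ds^2=-\zeta^2dt^2+dz^2+a^2d\tilde x^2\,.\tag{3.1}$$

In this section a prime means $d/dz$. With $\varphi=a^n\zeta'$ and $v=\zeta a^{n-1}a'$, the equations become

$$\varphi'=\zeta a^n\mu_0\,,\qquad v'=-\zeta a^n\mu_1\,.\tag{3.2}$$

We want Rindler space at large $\zeta$, that is, $a\to1$, $\varphi\to1$ and $v\to0$. With $\zeta$ as the independent variable,

$$\frac{d\varphi}{d\zeta}=\frac{a^{2n}\zeta\mu_0}\varphi\,,\qquad\frac{dv}{d\zeta}=-\frac{a^{2n}\zeta\mu_1}\varphi\,,\qquad\frac{d\log a}{d\zeta}=\frac v{\zeta\varphi}\,.$$

Integrate these from infinity, and insert the second integral into the third. Since $\zeta\mu_i=O(\zeta^{-1-\eta})$, the resulting map on $(\varphi,\log a)$ is a contraction for large $\zeta$. There is thus a unique solution, and

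$$\varphi-1\,,\ \ v\,,\ \ a-1\ =\ O(\zeta^{-\eta})\,.\tag{3.3}$$

It obeys the constraint

$$2n\varphi v+n(n-1)v^2=16\pi p\,\zeta^2a^{2n}\,.\tag{3.4}$$

Indeed, by (3.2) and $p'=-(\rho+p)\zeta'/\zeta$, the difference of the two sides is constant, and it vanishes at infinity.

Now $v\ge0$ because $\mu_1\ge0$, and (3.4) excludes $v=0$. So $a$ decreases inwards and can be used as a coordinate, with $dz=(\zeta a^n/v)\,d\log a$. Introduce

$$V=\varphi+\tfrac12(n-1)v=\frac{8\pi p\,\zeta^2a^{2n}}{nv}>0\,.\tag{3.5}$$

The equations then read

$$\begin{aligned}
\frac{dV}{d\log a}&=\frac12\Big(\frac{n-1}\kappa+3n+1\Big)V\,,\\
\frac{dv}{d\log a}&=-\Big(\frac1\kappa-1\Big)V\,,\\
\frac{d\log\zeta}{d\log a}&=\frac Vv-\frac{n-1}2\,.
\end{aligned}\tag{3.6}$$

Since $\kappa\le1$ and $V\to1$ as $a\to1$, the first of these gives

$$0<V\le a^{2n}\,.\tag{3.7}$$

The first two give $0\le-dv/dV\le2/(n-1)$. Hence $v$ increases inwards and stays bounded. The third then keeps $\log\zeta$ finite at every $a>0$.

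The solution therefore exists for all $0<a<1$. As $a\to0$, $v$ tends to a limit $v_s>0$, and $\zeta$ grows as $a^{-(n-1)/2}$. This is the repulsive singularity of Taub [9]. Because $\varphi$ is monotonic and changes sign, the temperature has exactly one maximum.

## 4. The solution for small $\varepsilon$

Fix the background, the equation of state, a depth $a_*\in(0,1)$, and an exponent $\delta$ with

$$0<\delta\le1\,,\qquad \delta<\eta-1\quad(\delta<\eta\ \text{in the static case})\,.\tag{4.1}$$

We shall establish the following.

*There is an $\alpha_*>0$ such that, for all $\alpha_0\le\alpha_*$ and all sufficiently small $T_0$, the Einstein equations have an analytic fluid solution on a slab $\mathbb R\times\mathcal H\times(\text{interval})$. It joins the background at $\alpha=\alpha_0$ without a surface layer. Throughout the slab, $\xi$ is timelike and the pressure is non-negative. In the wall, and down to $a=a_*$, the solution differs from that of Section 3 by $O(T_0^\delta)$, in the variables of Eq. (4.8).*

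All constants are independent of $\alpha_0$ and $\varepsilon$. We take $\alpha_*\le1$, so that $\varepsilon\le2\pi T_0$. For fixed $\alpha_0$, the atmosphere has a height comparable to the size of the hole.

Tensors on $\mathcal H$ are measured by

$$\|X\|_\theta=\sum_{j\ge0}\frac{\theta^j}{j!}\sup|\nabla^jX|\,.\tag{4.2}$$

We use an existence lemma for these norms, stated and proved in the Appendix. The slab is covered by two regions, which meet at $\zeta=L$. Here $L$ is a large constant, with $a(L)>a_*$.

**Region (1): $L\le\zeta\le\zeta_0$.** Following Israel [12], we take $\alpha$ itself as the coordinate $y$. Then $u=1/q$, with $q=\alpha'$. Put

$$k=\alpha K\,,\qquad e=\alpha^2E\,,\qquad b=\alpha^2B\,,\qquad m_i=\alpha^2\tilde\mu_i\,,\qquad \mathcal D=\alpha\,\partial_\alpha\,.$$

Eqs. (2.5) become

$$\begin{aligned}
q\,\mathcal D\gamma_{ab}&=2k_{ab}\,,\\
q\,\mathcal Dq&=-q\,{\rm tr}\,k+m_0-\tfrac12|e|^2-\tfrac14|b|^2\,,\\
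q\,\mathcal Dk^a{}_b&=-k^a{}_b\,{\rm tr}\,k-m_1\delta^a_b+\tfrac12(e^ae_b+b^{ac}b_{bc})+\alpha^2\big(R^a{}_b-qD^aD_bq^{-1}\big)\,,\\
q\,\mathcal De^a&=-(q+{\rm tr}\,k)\,e^a-\alpha q\,D_c(b^{ca}/q)\,,\\
\mathcal Db&=2b+\alpha\,d(e/q)\,.
\end{aligned}\tag{4.3}$$

To obtain a first-order system, add the unknowns $\Gamma=\alpha\nabla\gamma$ and $Q=\alpha\nabla q$. They obey

$$\mathcal D\Gamma=\Gamma+\alpha\nabla(\mathcal D\gamma)\,,\qquad \mathcal DQ=Q+\alpha\nabla(\mathcal Dq)\,,$$

where the right-hand sides are evaluated from (4.3). These equations preserve the definitions of $\Gamma$ and $Q$.

The important point is that every tangential derivative now carries a factor $\alpha$. With $U=(\gamma,q,k,e,b,\Gamma,Q)$ and $\tau=\log(\alpha_0/\alpha)$, the system has the form

$$\partial_\tau U=f(U,m)+\alpha\big[G(U,m)\nabla U+Z(\alpha,U)\big]\,.\tag{4.4}$$

Here $f$ and $G$ are algebraic, with covariantly constant coefficients. The term $Z$ is algebraic in $U$ and contains the curvature of $\gamma_H$.

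The horizon corresponds to $U_H=(\gamma_H,1,0,\dots,0)$, and $f(U_H,0)=0$. The linearization $\mathcal L$ of $f$ there sends a variation $(\gamma,q,k,e,b,\Gamma,Q)$ to

$$(-2k,\ {\rm tr}\,k,\ 0,\ e,\ -2b,\ -\Gamma,\ -Q)\,.\tag{4.5}$$

Its largest eigenvalue is $1$. In the static case $e$ and $b$ are absent, and the largest eigenvalue is $0$. Set $\nu=\eta-\delta$. By (4.1) we can choose $\lambda$ strictly between this eigenvalue and $\nu$. Then $|e^{\mathcal L\tau}|\le C_0e^{\lambda\tau}$ for $\tau\ge0$.

Two comparison solutions are available.

The first is the background $\bar U$. It solves (4.4) with a source $\bar m=O(\alpha^2)$ coming from $\Lambda$. By Section 2 it is analytic up to $\alpha=0$, so $\bar U-U_H=O(\alpha)$ and $\nabla\bar U=O(1)$ in some norm $\|\cdot\|_{\theta_0}$.

The second is the solution of Section 3, written as

$$U_R=\Big(a^2\gamma_H,\ \frac{d\zeta}{dz},\ \frac\zeta a\frac{da}{dz}\,\delta^a_b,\ 0,\dots,0\Big)\,.$$

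It obeys $\nabla U_R=0$ and $\partial_\tau U_R=f(U_R,m_R)$, where $m_R=\zeta^2(\mu_0,\mu_1)$. Both $U_R-U_H$ and $m_R$ are $O(\zeta^{-\eta})$. The actual source is $m=\bar m+m_R+O(\zeta_0^{-\eta})$, the last term being due to $p(T_0)$.

Now substitute $U=U_1+W$, with $U_1=\bar U+U_R-U_H$. This gives

$$\partial_\tau W=\mathcal LW+P(\tau,W)+\alpha\,G(U_1+W,m)\nabla W\,,$$

$$P=f(U_1+W,m)-\mathcal LW+\alpha\big[G(U_1+W,m)\nabla\bar U+Z(\alpha,U_1+W)\big]-\partial_\tau U_1\,.$$

The initial value is $W(0)=U_H-U_R(\zeta_0)=O(\zeta_0^{-\eta})$.

Consider $P(\tau,0)$. Its $f$ terms, up to $O(\zeta_0^{-\eta})$, form the second difference

$$f(U_1,\bar m+m_R)-f(\bar U,\bar m)-f(U_R,m_R)+f(U_H,0)=O(\alpha\,\zeta^{-\eta})\,.$$

Its other terms are $\alpha$ times first differences of $G$ and $Z$, and are of the same order. Since $\alpha\le\zeta/\zeta_0\le(\zeta/\zeta_0)^\delta$, we obtain

$$\|P(\tau,0)\|_{\theta_0}\le C\zeta_0^{-\delta}\zeta^{-\nu}=C\zeta_0^{-\eta}e^{\nu\tau}\equiv\omega(\tau)\,.\tag{4.6}$$

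On the ball $\|W\|_\theta\le r_0$, the Lipschitz constant of $P$ is $O(r_0+\alpha_*+L^{-\eta})$. Also $\int\alpha\,d\tau\le\alpha_*$. We choose $r_0$, $\alpha_*$ and $1/L$ small enough for the lemma. Its last condition is that $\omega$ be small at $\zeta=L$, which holds for small $T_0$. Hence the solution exists in all of region (1), and

$$\|U-\bar U-U_R+U_H\|_{\theta_0/2}\le C\,T_0^\delta\,\zeta^{-\nu}\,.\tag{4.7}$$

**Region (2): the wall.** Here $\alpha$ passes through a minimum and fails as a coordinate. Starting from $\zeta=L$, we use the physical distance $z$ instead, so that $u=\varepsilon$. The unknowns are

$$Y=(\zeta,\ q,\ \gamma,\ \hat K,\ \hat E,\ \hat B,\ \varepsilon\nabla\gamma,\ \varepsilon\nabla\zeta)\,,\qquad \hat K=\varepsilon K\,,\quad \hat E=\varepsilon\alpha E\,,\quad\hat B=\varepsilon\alpha B\,.\tag{4.8}$$

We have $\partial_z\zeta=q$ and $\partial_z\gamma_{ab}=2\hat K_{ab}$, while (2.5) gives

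$$\begin{aligned}
\partial_zq&=-q\hat K+\zeta\big(\varepsilon^2\tilde\mu_0-\tfrac12|\hat E|^2-\tfrac14|\hat B|^2\big)-\varepsilon^2D^aD_a\zeta\,,\\
\partial_z\hat K^a{}_b&=-\Big(\hat K+\frac q\zeta\Big)\hat K^a{}_b-\varepsilon^2\tilde\mu_1\delta^a_b+\tfrac12(\hat E^a\hat E_b+\hat B^{ac}\hat B_{bc})+\varepsilon^2\Big(R^a{}_b-\frac{D^aD_b\zeta}\zeta\Big)\,,\\
\partial_z(\zeta^2\hat E^a)&=-\hat K\zeta^2\hat E^a-\varepsilon D_c(\zeta^2\hat B^{ca})\,,\\
\partial_z(\hat B/\zeta)&=\varepsilon\,d(\hat E/\zeta)\,.
\end{aligned}\tag{4.9}$$

The equations for the last two unknowns follow by applying $\varepsilon\nabla$ to those for $\gamma$ and $\zeta$. The system has the form

$$\partial_zY=\hat f(Y)+\varepsilon\,\hat G(Y)\nabla Y+O\big(\varepsilon^2+p(T_0)\big)\,,$$

with a remainder that is analytic in $Y$ and contains no derivatives.

The solution of Section 3 defines a $Y_R$ with $\nabla Y_R=0$ and $\partial_zY_R=\hat f(Y_R)$. Between $\zeta=L$ and $a=a_*$ it runs over a fixed finite interval of $z$. On this interval $\zeta$ and $a$ stay away from $0$ and $\infty$, so $\hat f$ and $\hat G$ are uniformly analytic near $Y_R$. By (4.7), the initial value of $Y-Y_R$ is $O(T_0^\delta+\varepsilon L)=O(T_0^\delta)$.

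Apply the lemma to $W=Y-Y_R$, with $\tau$ the inward distance, $\mathcal L=0$, $\lambda=0$ and $w=\varepsilon$. Take its exponent $\nu$ large compared with the Lipschitz constant of $\hat f$. For small $T_0$ all its conditions hold, and

$$\|Y-Y_R\|_{\theta_0/4}\le C\,T_0^\delta\qquad\text{down to }a=a_*\,.\tag{4.10}$$

In both regions we recover $A$ by integrating $A'=E$. The last of Eqs. (2.5) ensures that $B$ remains its curl. The two pieces have the same Cauchy data at $\zeta=L$, so they form a single analytic solution. The constraints hold by Section 2.

At $\alpha_0$, the induced metric and extrinsic curvature are those of the background, so there is no surface layer. Finally, $\zeta$ is positive and at most $\zeta_0$ throughout. Thus $\xi$ is timelike and $p\ge p(T_0)$. This completes the construction.

## 5. The entropy of the atmosphere

The flux of the entropy current through a cross-section of the slab is $S=\varepsilon^{-n-1}\int s\,d{\rm vol}_h$. We compare $4S/\Sigma$ with its planar counterpart,

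$$\sigma(a_*)=4\int_{a>a_*}s\,a^n\,dz\,.$$

In region (1), $d{\rm vol}_h=\varepsilon\,q^{-1}d\zeta\,d{\rm vol}_\gamma$. By (4.7), this differs from the planar expression by a relative amount $O(\alpha+T_0^\delta)$, which is $O(T_0^\delta\zeta^\delta)$. Since $s=O(\zeta^{-1-\eta})$ and $\delta<\eta$, the integrated error is $O(T_0^\delta)$. Region (2) contributes an error of the same order, by (4.10). The part of the planar integral with $\zeta>\zeta_0$ is $O(T_0^\eta)$.

The planar integral itself follows from $s=2\pi\zeta(\rho+p)$ and Eqs. (3.5) and (3.6):

$$4s\,a^n\,dz=n\Big(1+\frac1\kappa\Big)V\,d\log a=\sigma_0(\kappa)\,dV\,.\tag{5.1}$$

Thus $\sigma(0)$ is the number $\sigma$ of Eq. (1.2). The function $\sigma_0$ decreases from $2n/(n-1)$ at $\kappa=0$ to $1$ at $\kappa=1$. Using (3.7), we arrive at our main result:

$$\boxed{\;S=\frac\Sigma4\Big[\sigma(a_*)+O(T_0^\delta)\Big]\,,\qquad 0\le\sigma-\sigma(a_*)\le\frac{2n}{n-1}\,a_*^{2n}\,.\;}\tag{5.2}$$

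In particular, $4S/\Sigma\to\sigma$ when we first let the hole become large and then let $a_*\to0$.

For constant $\kappa$ we have $\sigma=\sigma_0(\kappa)$, which for $n=2$ is Eq. (1.1). Radiation has $\kappa=1/(n+1)$, so

$$\sigma=\frac{2D}{D+1}\,.\tag{5.3}$$

For a Kerr hole surrounded by radiation, the limiting entropy is therefore

$$S=\frac{16\pi}5\Big(M^2+\sqrt{M^4-J^2}\Big)\,,\tag{5.4}$$

for any number of species. At fixed $\alpha_0$ and $a_*$, the error term in (5.2) is $O(M^{-\delta})$ for every $\delta<1$.

We turn to general matter. Eqs. (3.6) give $\sigma_0-1=-\tfrac12(n+1)\,dv/dV$, and hence

$$\sigma=1+\tfrac12(n+1)\,v_s\,,\qquad\qquad 1<\sigma<\frac{2n}{n-1}\,.\tag{5.5}$$

The excess entropy thus measures the strength of the repulsive singularity. In four dimensions, the limit of $S/\Sigma$ lies strictly between $1/4$ and $1$. Constant values of $\kappa$ approach both ends of this range.

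The excess can be bounded from below using only the low-temperature properties of matter. By (3.5) and (3.7), at any point of the wall,

$$v_s\ge v\ge\frac{8\pi p\,\zeta^2}n=\frac{2p}{\pi nT^2}\,.$$

Suppose that $\kappa\le\kappa_1$ for $T\le T_1$. If the wall never reaches $T_1$, then (1.2) gives $\sigma\ge\sigma_0(\kappa_1)$. If it does, the last inequality applies at $T_1$. So

$$\sigma\ \ge\ \min\Big\{\sigma_0(\kappa_1)\,,\ 1+\frac{(n+1)\,p(T_1)}{\pi n\,T_1^2}\Big\}\,.\tag{5.6}$$

In four dimensions, take $\kappa_1=1/3$, and define the effective number of species $N$ by $p(T_1)=\pi^2NT_1^4/90$. Then

$$\sigma\ge\min\Big\{\frac85\,,\ 1+\frac{\pi NT_1^2}{60}\Big\}\,,\tag{5.7}$$

however stiff the matter becomes above $T_1$, as long as $p\le\rho$. Continuing the solution below $a_*$ can only add entropy. The conclusion $S>\Sigma/4$ for large holes therefore does not depend on what lies deeper.

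For a Schwarzschild background in any dimension, we can also control that deeper region. The solution is then spherically symmetric, with areal radius $r$ proportional to $a$. We use the notation of Section 3, with the shifted $p$ and $\rho$. The curvature of the spheres adds $(n-1)\zeta a^n/r^2$ to $v'$, and adds $n(n-1)/r^2$ to $16\pi p$ in (3.4). Define $V$ by the last expression in (3.5), and put $c=(dr/dz)^{-2}$. Then $\varphi=V-\tfrac12(n-1)(1-c)v$, and

$$\frac{dV}{d\log a}=\Big[n+1+\tfrac12(n-1)(1-c)\Big(1+\frac1\kappa\Big)\Big]V\,.\tag{5.8}$$

At $a_*$ we have $c=O(\varepsilon^2)$. The mass function, proportional to $r^{n-1}(1-1/c)$, is therefore negative there. It decreases inwards because $\rho>0$, and so $c$ decreases as well.

The first equality in (5.1) still holds. By (5.8), all fluid with non-negative pressure below $a_*$ adds to $4S/\Sigma$ at most

$$\frac{2n\,V(a_*)}{(n-1)\big(1-c(a_*)\big)}\le\frac{2n}{n-1}\,a_*^{2n}+o(1)\,.$$

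Since $a_*$ is arbitrary, the entropy of the complete spherical atmosphere obeys $4S/\Sigma\to\sigma$.

## 6. Discussion and Conclusions

The factor $8/5$ is a local property of a horizon. The atmosphere is in equilibrium at a single Hawking temperature, and the wall is so thin that tangential derivatives drop out. Rotation does produce one growing mode, the eigenvalue $1$ in (4.5). The effect of matter grows faster towards the wall, at the rate $\eta$, and this is why the construction succeeds.

Ref. [3] proposed two remedies for the mismatch: a different equation of state, or corrections to Einstein's equations. Eqs. (5.5) and (5.6) exclude the first for all matter obeying (2.1). The exact agreement found there at $\kappa=1$ requires matter that remains stiff down to zero temperature, which (2.1) does not allow. Our results do not bear on the second remedy.

We have kept the physical assumptions of Refs. [2,3]. Gravity is classical, and the radiation is a perfect fluid even where its wavelength is comparable to the thickness of the wall. We have not treated extremal horizons or dynamical stability.

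Outside spherical symmetry, we have not determined the nature of the singularity. When (4.9) is linearized about the wall, with tangential derivatives dropped, the ratio $|\hat B|/|\hat K|$ grows as $1/a$. We therefore expect, but have not shown, that rotation eventually destroys the Taub form. The curvature there grows as $a^{-(n+1)}$. A fixed, sufficiently small $a_*$ thus already reaches Planckian curvature, beyond which the model has no claim to validity.

## APPENDIX. *The existence lemma*

By Cauchy's estimates, a tensor on $\mathcal H$ is analytic precisely when (4.2) is finite for some $\theta>0$. Leibniz's rule gives $\|X\otimes X'\|_\theta\le\|X\|_\theta\|X'\|_\theta$. Convergent power series therefore define maps that are bounded, together with their first two derivatives, on small balls, uniformly in $\theta\le\theta_0$. This justifies the algebraic estimates of Section 4.

Consider, for $0\le\tau\le\tau_1$ and $w>0$, the equation

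$$\partial_\tau W=\mathcal LW+P(\tau,W)+w(\tau)\,G(\tau,W)\nabla W\,.\tag{A.1}$$

Let $\mathcal L$ be covariantly constant and independent of $\tau$, with $|e^{\mathcal L\tau}|\le C_0e^{\lambda\tau}$. Let $\nu>\lambda\ge0$ and $\omega(\tau)=\omega_0e^{\nu\tau}$. Assume the following, for all $\theta\le\theta_0$ and $\|W\|_\theta\le r_0\le1$.

1. $G$, as an operator on $\nabla W$, has norm and Lipschitz constant at most $C_1$.
2. $P$ has Lipschitz constant at most $(\nu-\lambda)/(4C_0)$.
3. $\|P(\tau,0)\|_{\theta_0}\le\omega(\tau)$ and $\|W(0)\|_{\theta_0}\le\omega_0$.
4. $\int_0^{\tau_1}w\,d\tau\le\theta_0/(16C_0C_1)$.
5. $C_2\,\omega(\tau_1)\le r_0$, where $C_2=2C_0\big(1+1/(\nu-\lambda)\big)$.

*Then (A.1) has a solution on the whole interval, with $\|W(\tau)\|_{\theta_0/2}\le C_2\,\omega(\tau)$.*

The proof uses a shrinking radius of analyticity, in the manner of Refs. [13,14]. Put $C_3=8C_0C_1$ and

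$$\theta(\tau)=\theta_0-C_3\int_0^\tau w\ \ge\ \theta_0/2\,.$$

Below, norms at time $\tau$ are taken at radius $\theta(\tau)$. Define

$$I[W](\tau)=\|W(\tau)\|+C_3\int_0^\tau e^{\lambda(\tau-\tau')}\,w\,\|\nabla W\|\,d\tau'\,.$$

Suppose first that $\partial_\tau W=\mathcal LW+\Phi$, with $\Phi$ given. Duhamel's formula gives

$$e^{-\lambda\tau}\sup|\nabla^jW|\le x_j(\tau)\equiv C_0\Big[\sup|\nabla^jW(0)|+\int_0^\tau e^{-\lambda\tau'}\sup|\nabla^j\Phi|\,d\tau'\Big]\,.$$

Integrate the identity

$$\partial_\tau(\theta^jx_j)+jC_3w\,\theta^{j-1}x_j=\theta^j\,\partial_\tau x_j\,,$$

divide by $j!$, and sum over $j$. All terms are non-negative, and we find

$$I[W](\tau)\le C_0\Big[e^{\lambda\tau}\|W(0)\|+\int_0^\tau e^{\lambda(\tau-\tau')}\|\Phi\|\,d\tau'\Big]\,.\tag{A.2}$$

Now work in the Banach space of continuous families of smooth tensors for which $|||W|||=\sup_\tau I[W]/\omega$ is finite. Let $\mathcal TW$ solve the linear problem with the prescribed initial value and with $\Phi=P(W)+wG(W)\nabla W$. By (A.2) and assumption 3, $|||\mathcal T0|||\le C_2/2$.

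On the ball $|||W|||\le C_2$, assumption 5 gives $\|W\|\le r_0$. For two elements of this ball, with difference $\Delta$,

$$\|\Phi(W)-\Phi(\tilde W)\|\le\frac{\nu-\lambda}{4C_0}\,\|\Delta\|+C_1w\,\|\nabla\Delta\|+C_1w\,\|\Delta\|\,\|\nabla\tilde W\|\,.$$

Inserting this in (A.2) yields

$$|||\mathcal TW-\mathcal T\tilde W|||\le\Big[\frac14+\frac{C_0C_1}{C_3}\big(1+C_2\,\omega(\tau_1)\big)\Big]\,|||\Delta|||\le\frac12\,|||\Delta|||\,.$$

So $\mathcal T$ maps the ball into itself and is a contraction. Its fixed point is the required solution.

In our applications the coefficients are also analytic in $\tau$. Solutions that are analytic in the tangential variables are unique [13]. Near each $\tau$, ours therefore coincides with the Cauchy–Kovalevskaya solution, and it is analytic in all variables.
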